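\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bch}{\operatorname{BCH}}
\newcommand{\Rt}{\operatorname{Roots}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tp}{\mathrm{top}}
\title[Generalized covering radii of BCH codes]{The Exact Generalized Covering Radii of Long BCH Codes at Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For large $m$, the $t$th generalized covering radius of the binary primitive $e$-error-correcting BCH code of length $2^m-1$ is known to lie between $et$ and $et+e-1$, and to equal the upper end at orders one and two. We determine it at all large orders: for every $e\ge3$ and every $t\ge t_0(e)$, it is exactly $et+1$ once $m$ is sufficiently large. Thus neither known bound is sharp. The upper bound rests on an irreducibility theorem that uses the prescribed syndromes themselves as parameters. The lower bound holds at every order, and comes from a Galois element that moves all representations by $et$ columns at once. For two errors, the same method shows that the third radius is seven for all large $m$, which was open for odd $m$.
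\end{abstract}
\maketitle

\section{Introduction}

The covering radius of a linear code is the number of parity-check columns needed to express an arbitrary syndrome. Elimelech, Firer, and Schwartz~\cite{EFS} extended it to a hierarchy: $R_t(C)$ is the least $r$ such that any $t$ syndromes lie in the span of some $r$ columns. They conjectured that the generalized Hamming weights satisfy $d_t(C)\le2R_t(C)+2$. Essayag and Zabokritskiy~\cite{EZaux} proved this for redundancy at most fourteen and for long BCH codes, and Alfarano, Marino, Neri, and Trombetti~\cite{AMNT} have since proved it in general. That comparison does not determine the radii, and their values have remained unknown even for BCH codes.

Let $\bch(e,m)$ be the binary primitive narrow-sense BCH code of length $2^m-1$ and designed distance $2e+1$. For fixed $e\ge2$ and $t\ge1$, and all large $m$,
\begin{equation}\label{eq:known}
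et\le R_t(\bch(e,m))\le et+e-1.
\end{equation}
Xiong and Yip~\cite{XY} proved this for $e=2$. Belinsky and Zabokritskiy~\cite{BZ} proved it for $e\le6$, and with a bounded correction for all $e$. Xiong, Yip, and Zullo~\cite{XYZ} removed the correction. The lower bound is a counting argument. The upper bound uses $e-1$ columns common to all syndromes and $e$ more for each.

The upper end of~\eqref{eq:known} is the true value for $t=1$ (see~\cite{Cohen}) and for $t=2$~\cite{YS,EZ3,BZ,XYZ}. It is also the true value for $(e,t)=(2,3)$ and even $m$~\cite{OO}. Whether it is attained for $t\ge3$ is left open in~\cite{XYZ}. To our knowledge, the radius for large $m$ was not known for any pair with $e,t\ge3$.

\medskip
\noindent\textbf{Our contributions.}
\begin{enumerate}
\item For every $e\ge3$, we determine $R_t(\bch(e,m))$ for large $m$ at all but finitely many orders $t$.
\item We show that for $e\ge3$ and large $m$ the counting bound is not attained at any fixed order.
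\item For $e=2$, we prove $R_3=7$ for all large $m$, and $R_t=2t+1$ for infinitely many $m$ at every order.
\end{enumerate}

The main result is the following formula.

\begin{theorem}\label{thm:main}
For every $e\ge3$ there is an integer $t_0(e)$ such that, for every fixed $t\ge t_0(e)$,
\[
R_t(\bch(e,m))=et+1
\qquad\text{for all sufficiently large }m.
\]
\end{theorem}

There is no arithmetic condition on $m$. The excess over the counting bound, which is $e-1$ at the first two orders, therefore ends at one for every such $e$. We do not compute $t_0(e)$. The lower bound needs no restriction on the order.

\begin{theorem}\label{thm:lower}
For fixed $e\ge3$ and $t\ge1$, we have $R_t(\bch(e,m))\ge et+1$ for all sufficiently large $m$.
\end{theorem}

Several ingredients come from earlier work. Splitting fields of locator polynomials were used by Cohen~\cite{Cohen}, and their linear disjointness is central in~\cite{BZ}. The lifting step at the end of Lemma~\ref{lem:pure} is the smooth point at infinity of~\cite{XYZ}. We prove irreducibility by a variance computation, as Poonen and Slavov~\cite{PS} do for hyperplane sections. Lemma~\ref{lem:subgroup} is a stabilizer argument in the manner of Larsen and Pink~\cite{LP}.

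Section~\ref{sec:prelim} translates covering into geometry and lists the tools. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:two} treats two errors, and Section~\ref{sec:conclusion} describes what remains open.

\section{Locators and established results}\label{sec:prelim}

Fix $e\ge2$, and put $k=\overline{\F}_2$. Let $G=\A^e$ be the additive group with coordinates $s_0,\ldots,s_{e-1}$, and let $L\subset G$ be the last coordinate axis. Write
\[
h(x)=(x,x^3,\ldots,x^{2e-1}),\qquad h'(x)=(1,x^2,\ldots,x^{2e-2}).
\]
For a tuple $x=(x_1,\ldots,x_r)$, put $h[x]=\sum_jh(x_j)$ and $\Delta(x)=\prod_{i<j}(x_i+x_j)$. Let $X_r\subset\A^r$ be the set where $\Delta\ne0$.

We say that the \emph{locators} $x_1,\ldots,x_r$ \emph{cover} a set $U$ if $U$ lies in the binary span of the $h(x_j)$. Zero and repeated locators are allowed. Let $F=\F_{2^m}$ with $m$ large. The syndrome space of $\bch(e,m)$ is $G(F)$, and $R_t(\bch(e,m))$ is the least $r$ such that every $t$-dimensional binary subspace of $G(F)$ is covered by $r$ locators in $F$~\cite[Section 2]{BZ}.

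We use three standard facts. The word \emph{general} means ``in a dense open set''. The degree of a closed set is the sum of the degrees of its components.
\begin{enumerate}
\item \emph{Lang--Weil}~\cite{LW}. A geometrically irreducible $d$-dimensional variety over $\F_q$ has $q^d(1+O(q^{-1/2}))$ points, uniformly in algebraic families. Hence the mean of $(-1)^{\operatorname{Tr}\varphi}$ over its points is $O(q^{-1/2})$, unless $\varphi=\xi^2+\xi$ in its function field over $k$.
\item \emph{Chebotarev}~\cite[Section 9.7]{KS}. Consider a finite \'etale Galois cover of a smooth geometrically irreducible variety over $\F_{q_0}$. As $m\to\infty$, the Frobenius classes of the $\F_{q_0^m}$-points equidistribute in the coset of the geometric Galois group determined by $m$.
\item \emph{Constructibility}~\cite[Section 9]{EGA}. In an algebraic family, the dimension, the number of geometric components, and the geometric Galois and inertia groups of a cover vary constructibly. A property of this kind that holds on the geometric generic fibre thus holds on the general fibre. The exceptions lie in a closed set whose degree is bounded in terms of the numbers of variables and the degrees of the defining equations.
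\end{enumerate}
Inertia groups along divisors are unchanged by smooth base change and by extension of the ground field. We also use repeatedly that a normal subgroup of $S_e$ containing a transposition is $S_e$.

The first lemma lets us look for locators in a regular extension of $F$, that is, a field in which $F$ is algebraically closed.

\begin{lemma}\label{lem:regular}
Fix $e,t,r$, and let $m$ be sufficiently large. If a $t$-dimensional subspace $U\subset G(F)$ is covered by $r$ locators in a regular extension of $F$, then it is covered by $r$ locators in $F$.
\end{lemma}

\begin{proof}
Fix the binary coefficients expressing a basis of $U$. The locators form a point of a closed set $X\subset\A^r$ given by $et$ equations over $F$ of degree less than $2e$. By regularity, the closure $X'$ of this point over $F$ is geometrically irreducible. Take a geometric component of $X$ containing $X'$. If it is not stable under Frobenius, intersect it with its conjugate and take a component containing $X'$. After at most $r$ steps we reach a geometrically irreducible $F$-subvariety of $X$, of bounded degree by B\'ezout's inequality. It has an $F$-point by Lang--Weil.
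\end{proof}

The second lemma describes the representation of one syndrome by $e$ locators.

\begin{lemma}\label{lem:theta}
There is an absolutely irreducible $\theta\in\F_2[s_0,\ldots,s_{e-2}]$ with $\theta(h[x])=\Delta(x)$ on $\A^e$. Its zero set $\Theta$ is the closure of $h[\A^{e-2}]+L$. Moreover:
\begin{enumerate}
\item[(a)] The map $X_e\to G\setminus\Theta$, $x\mapsto h[x]$, is finite \'etale with Galois group $S_e$.
\item[(b)] Along $\Theta$, two locators have poles, and the inertia group is generated by a transposition.
\item[(c)] Give $s_n$ weight $2n+1$. For $u\notin L$, the polynomial $\theta(s+u)-\theta(s)$ is nonzero and has smaller weight than $\theta$. In particular, $\Theta+u\ne\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Newton's identities of orders $1,3,\ldots,2e-1$ are linear equations for the elementary symmetric functions $\sigma_1,\ldots,\sigma_e$ of $x$. Their determinant $\theta$ is a polynomial in the first $e-1$ odd power sums, and it equals $\Delta(x)$ by Peterson's formula~\cite{Pet}. Thus $G\setminus\Theta$ is the space of monic squarefree polynomials of degree $e$, which gives (a). Since $\Delta$ has no proper symmetric factor, $\theta$ is irreducible. Its zero set contains $h[\A^{e-2}]+L$, which has dimension $e-1$.

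Let $\tau_i$ be the value of the polynomial $\theta\sigma_i$ at the generic point of $\Theta$, which lies in $h[w]+L$ with $w\in X_{e-2}$. The $\tau_i$ are not all zero. Otherwise all locators would be integral along $\Theta$, and this point would lie in $h[\A^e]\cap\Theta=h[\A^{e-2}]$. The first Newton identity gives $\tau_1=0$. The next $e-2$ are the Newton identities of $w$, in the homogeneous unknowns $\tau_2,\ldots,\tau_e$. Hence $\theta\prod_j(z+x_j)$ reduces to $\tau_2\prod_j(z+w_j)$, with $\tau_2\ne0$. Its Newton polygon gives two roots of valuation $-1/2$, and the other roots are integral with distinct residues. This proves (b).

Differentiate $\theta(h[x])=\Delta(x)$ in $x_1$ and set $x=(z,z,w)$. We get
\[
\sum_n(\partial_n\theta)(h[w])\,z^{2n}=\Delta(w)\prod_j(z+w_j)^2,
\]
so $\partial_n\theta\ne0$ for $n\le e-2$. The polynomial $\theta$ is homogeneous for the given weights. If $u_n$ is the first nonzero coordinate of $u$, the part of highest weight in $\theta(s+u)-\theta(s)$ is $u_n\partial_n\theta$. This proves (c).
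\end{proof}

\section{Covers with one spare locator}\label{sec:upper}

Throughout this section $e\ge3$. By Lemma~\ref{lem:regular}, the upper bound in Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:upper}
There is $t_0(e)$ such that, for every finite field $F$ of characteristic two, every subspace $U\subset G(F)$ of dimension $t\ge t_0(e)$ is covered by $et+1$ locators in a regular extension of $F$.
\end{proposition}

The proof begins with a bounded number of free locators. It gives up these degrees of freedom one at a time, saving one locator with each, until a curve remains. The other syndromes are then added at a cost of $e$ locators each. The difficulty is to keep every variety geometrically irreducible, however special $U$ is. For this we show that a large $U$ is dense in an algebraic subgroup of $G$, so that its elements can serve as general parameters.

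\subsection{Syndromes on the last axis}
The subgroup $L$ is exceptional, because it preserves $\Theta$. It has an explicit solution.

\begin{lemma}\label{lem:pure}
Suppose $U$ contains linearly independent vectors $(0,\ldots,0,w_i^{-2})$, $1\le i\le e$, with
\[
\sum_jw_j^{-1}\prod_{l\ne j}(w_j+w_l)^{-2}\ne0.
\]
Then $U$ is covered by $e\dim U+1$ locators in a regular extension of $F$.
\end{lemma}

\begin{proof}
Take variables $a,\xi_0$, and put $\xi_i=w_i+a$ for $1\le i\le e$. With indices from $0$ to $e$, set
\[
D_j=\prod_{l\ne j}(\xi_j+\xi_l)^2,\qquad
P=\sum_j\frac{\xi_j}{D_j},\qquad Q=\sum_j\frac1{\xi_jD_j}.
\]
Both $P$ and $\xi_0Q$ are units of $F[[a,\xi_0]]$, the first by hypothesis. The equation $\xi_0=a^2(\xi_0Q)/P$ therefore has a solution $\xi_0\in F[[a]]$ of order two. For this solution $P=a^2Q$, and $Q$ has a pole of order two. Let $\lambda^{2e-1}=Q$. The field $K=F((a))(\lambda)$ is totally ramified over $F((a))$. It is thus complete with residue field $F$, and regular over $F$.

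For $1\le i\le e$, let $b_i$ be the polynomial of degree less than $e$ with $b_i(\xi_j^2)=1/(w_i^2Q\xi_j)$ for $j\ne i$. By Lagrange's formula, its coefficient of degree $e-1$ is
\[
\sum_j\frac{\xi_j^2+\xi_i^2}{w_i^2Q\,\xi_jD_j}=\frac{P+\xi_i^2Q}{w_i^2Q}=1.
\]
Its values for $j\ne0,i$ lie in the maximal ideal, so $b_i$ is integral and reduces to $\prod_{j\ne0,i}(z+w_j^2)$. The polynomial $zb_i(z^2)+1/(w_i^2Q)$ has the $e$ roots $\xi_j$, $j\ne i$. Its remaining factor reduces to $\prod_{j\ne0,i}(z+w_j)$, and splits in $K$ by Hensel's lemma. By Newton's identities, the $2e-1$ roots, multiplied by $\lambda$, represent $(0,\ldots,0,w_i^{-2})$. We have covered the $e$ given vectors by $(e+1)+e(e-1)=e^2+1$ locators.

For any further syndrome $s$, consider $h[\lambda x]=h[\lambda\xi_1,\ldots,\lambda\xi_e]+s$. After each coordinate is divided by its power of $\lambda$, this system reduces to $h[x]=h[w]$, which has the nonsingular solution $x=w$. Hensel's lemma covers $s$ with $e$ new locators in $K$.
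\end{proof}

\subsection{A subgroup in which the syndromes are dense}
Suppose Proposition~\ref{prop:upper} fails for a sequence of pairs $(F,U)$ with $t=\dim U\to\infty$. In the rest of this section, \emph{bounded} means bounded along this sequence.

\begin{lemma}\label{lem:subgroup}
Along a subsequence, there are connected closed subgroups $H\subset G$, defined over $F$, of positive dimension and bounded degree, with the following property. For each fixed $D$ and all large $t$, every proper closed subset of $H$ of degree at most $D$ contains at most $t^{-2}|U\cap H|$ points of $U$.
\end{lemma}

\begin{proof}
Choose the least $d$ such that, along a subsequence, there are a constant $C$ and irreducible closed sets $V\subset G$ of dimension $d$ and bounded degree with $|U\cap V|\ge t^{-C}|U|$. Then $d\ge1$. By minimality, for all fixed $D,C'$ and large $t$, a closed set of dimension less than $d$ and degree at most $D$ contains fewer than $t^{-C'}|U|$ points of $U$.

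Put $S=U\cap V$. In $\sum_{u\in U}|S\cap(S+u)|=|S|^2$, the terms with $V+u\ne V$ contribute at most $|S|^2/2$. So the stabilizer $\bigcap_{v\in V}(V+v)$ of $V$ contains at least $|S|/2$ elements of $U$. It has bounded degree and dimension at most $d$. Its identity component $H$ satisfies $|U\cap H|\ge t^{-C-1}|U|$. Minimality now gives $\dim H=d$ and the stated property. The Frobenius conjugate of $H$ also contains $U\cap H$, so it equals $H$.
\end{proof}

Fix a bounded $\nu$ and a dense open subset of $H^\nu$ whose complement has bounded degree. Choosing coordinates one at a time, we can find a tuple in it with entries in $U\cap H$. We can also make these entries linearly independent modulo any subspace of bounded dimension. We call this a \emph{general choice from $U$}.

If $H=L$ infinitely often, a general choice satisfies the hypothesis of Lemma~\ref{lem:pure}, a contradiction. So assume $H\ne L$, and fix $u_0\in(U\cap H)\setminus L$.

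\subsection{Recovering locators from branch divisors}
Put $c=4e+8$, and let $\mathcal J$ consist of the subsets of $\{1,\ldots,c\}$ of size $e$ or $e+1$. For $y\in\A^c$ and $J\in\mathcal J$, define
\[
g_J(y)=\sum_{j\in J}h(y_j),\qquad
I(g)=\frac{\theta(g+u_0)}{\theta(g)},\qquad I_J=I\circ g_J.
\]

\begin{lemma}\label{lem:separate}
The rational map $y\mapsto(I_J(y))_{J\in\mathcal J}$ is generically finite onto its image.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\PGL_2$ be the group of M\"obius transformations that preserve $I(h[x])$, both for $x\in\A^e$ and for $x\in\A^{e+1}$. We first show that $\Lambda$ is finite. Otherwise it contains a connected one-dimensional subgroup, which either fixes a finite point or is the group of translations.

In the first case, a branch of the subgroup contracts towards that point. It acts as $x\mapsto\beta+\epsilon(\mu(x)+o(1))$, where $\beta$ is bounded, $\epsilon\to0$, and $\mu$ is a M\"obius transformation. On $\A^e$ we have $I(h[x])=1+P(x)/\Delta(x)$, with $P\ne0$ and $\deg P<\deg\Delta$, by Lemma~\ref{lem:theta}(c). At the image of a generic $x$, we have $|\Delta|=|\epsilon|^{\deg\Delta}$ and $|P|\ge|\epsilon|^{\deg P}$. Thus $I$ tends to infinity and is not preserved.

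In the second case we use $e+1$ variables. The map $\A^{e+1}\to G$ is smooth outside codimension two, so the polar set of $I(h[x])$ is exactly $\{\theta(h[x])=0\}$. This set contains the generic point of the form $(0,x_2,\ldots,x_{e-1},z,z)$, but not its generic translate. Hence $\Lambda$ is finite.

Now write $y=(z_1,z_1+\epsilon_1,z_2,z_2+\epsilon_2,w)$, where $w$ has $4(e+1)$ entries. Give $\epsilon_1,\epsilon_2$ positive, rationally independent valuations. If $J$ consists of the $i$th pair and a subtuple $w_T$ of length $e-2$, then the leading term of $I_J$ is
\[
\frac{\theta(h[w_T]+u_0)}{\epsilon_i\,\Delta(w_T)\prod_{j\in T}(z_i+w_j)^2}.
\]
The numerator is nonzero because $\Theta+u_0\ne\Theta$. So the field generated by the $I_J$ has a value group of rational rank two. Compare $i=1,2$ and two sets $T$ that differ in one element. This shows that its residue field contains the squares of all cross-ratios of $(z_1,z_2,w_j,w_l)$, which determine $(z_1,z_2,w)$ up to $\PGL_2$.

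The residue field also contains the $I_J$ that involve only $w$. Split $w$ into four tuples of length $e+1$. A given element of $\PGL_2\setminus\Lambda$ preserves these functions only on a set of $w$ of codimension at least four. Since $\dim\PGL_2=3$, only $\Lambda$ preserves them at a generic $w$. The residue field therefore has transcendence degree $c-2$, and the field generated by the $I_J$ has transcendence degree $c$.
\end{proof}

For $g\in G$, consider the divisor and the cover
\[
D_g=\{u\in H:g+u\in\Theta\},\qquad
\Gamma_g=\{(u,x)\in H\times X_e:h[x]=g+u\}.
\]
The addition map $G\times H\to G$ is smooth with geometrically irreducible fibres. The preimage of $\Theta$ dominates the first factor, since $\Theta+H$ is dense. For generic $g$, the geometric group of $\Gamma_g$ over $H$ is thus a normal subgroup of $S_e$ containing a transposition. It follows that there is a dense open $G'\subset G\setminus\Theta$ such that, for $g\in G'$:
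\begin{itemize}
\item $\Gamma_g$ is geometrically irreducible, and $D_g$ is a nonempty hypersurface in $H$;
\item along each component of $D_g$, some locator has a pole, and inertia is generated by a transposition.
\end{itemize}
Let $Y\subset\A^c$ be a dense open set on which every $g_J$ lies in $G'$ and $(I_J)_J$ has finite fibres. We take $G'$ and $Y$ defined over $F$, with complements of bounded degree.

As a variety, the connected unipotent group $H$ is an affine space. So $D_g$ determines the function $u\mapsto\theta(g+u)$ on $H$, up to a scalar and boundedly many choices of multiplicities. Therefore
\begin{equation}\label{eq:determines}
D_g\text{ determines }I(g)\text{ up to boundedly many values.}
\end{equation}

\subsection{An irreducibility theorem}
In the next two lemmas, $\F_q$ runs over the finite extensions of a field of definition, and implied constants are independent of $q$. For a character $\chi$ of $G(\F_q)$, let $T_{g,\chi}(u)$ be the sum of $\chi(h(x_1))$ over the points $(u,x)\in\Gamma_g(\F_q)$. Means are taken over $u\in H(\F_q)$.

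\begin{lemma}\label{lem:sums}
Uniformly for $g\in G'(\F_q)$, we have $\E T_{g,1}=1+O(q^{-1/2})$, and $\E T_{g,\chi}=O(q^{-1/2})$ for all but $O(1)$ characters $\chi$. If also $g'\in G'(\F_q)$ and $D_g\ne D_{g'}$, then $\E T_{g,1}T_{g',1}=1+O(q^{-1/2})$, and $\E T_{g,\chi}T_{g',\chi'}=O(q^{-1/2})$ for all but $O(1)$ pairs $(\chi,\chi')$.
\end{lemma}

\begin{proof}
We prove the second assertion; the first is the same argument with one cover. By symmetry, assume that some component of $D_g$ is not in $D_{g'}$. The geometric group of $\Gamma=\Gamma_g\times_H\Gamma_{g'}$ over $\Gamma_{g'}$ is then normal in $S_e$ and contains a transposition. So $\Gamma$ is geometrically irreducible, and Lang--Weil gives the main term.

Write $\chi(h(x))=(-1)^{\operatorname{Tr}p(x)}$, where $p$ is a polynomial with only odd exponents, and define $p'$ from $\chi'$ in the same way. The exceptional pairs are those with $p(x_1)+p'(x_1')=\xi^2+\xi$ in $k(\Gamma)$. They form a group. There is a divisorial valuation $v$ of $k(\Gamma)$ at which $x_1$ has a pole of bounded order and $x_1'$ has none. Suppose that $2^j$ polynomials $p$ occur. Their Artin--Schreier roots generate an extension of $k(x_1)$ that is totally ramified of degree $2^j$ at infinity, and whose compositum with $k(\Gamma)$ is unramified at $v$. Hence $2^j$ divides $v(x_1)$. The same argument at a pole of $x_1'$ bounds the number of exceptional pairs with $p=0$.
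\end{proof}

Call a variety $Z$ with a quasi-finite map to $Y$ \emph{admissible} if it is geometrically irreducible and every $I_J$ is nonconstant on it. For example, $Y$ is admissible. A \emph{block} is a list $J_1,\ldots,J_\nu$ in which every member of $\mathcal J$ occurs at least $4e+1$ times. For $\bu\in H^\nu$, let
\[
Z_\bu=\{(z,x^{(1)},\ldots,x^{(\nu)})\in Z\times X_e^\nu:
h[x^{(i)}]=g_{J_i}(z)+u_i\text{ for all }i\},
\]
and define $\gamma:Z_\bu\to G$ by $\gamma=\sum_ih(x_1^{(i)})$. A block covers $\nu$ syndromes with $e\nu$ new locators, and it covers $\gamma$ at no extra cost.

A \emph{target} is a geometrically irreducible variety $V$ with a quasi-finite map to $G$, such that the mean $\widehat V(\chi)$ of $\chi$ over $V(\F_q)$ is $O(q^{-1/2})$ for every $\chi\ne1$. We need three kinds:
\begin{itemize}
\item $G$ itself;
\item $X_r$ with the map $x\mapsto h[x]+s$, for $1\le r\le e$;
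\item translates of dense open subsets of $\Theta$.
\end{itemize}
For the last two, a nonzero linear form pulls back to a polynomial of odd degree on $\A^r$ or on $\A^{e-2}\times L$, so Lang--Weil applies.

\begin{lemma}\label{lem:bertini}
Let $Z$ be admissible, let $V$ be a target, and put $\rho=\dim Z+\dim V-e$. Let $\bu\in H^\nu$ be general. If $\rho\ge0$, then $Z_\bu\times_GV$ is nonempty. If $\rho\ge1$, then it has dimension $\rho$ and exactly one geometric component of that dimension, and this component is admissible.
\end{lemma}

\begin{proof}
Choose $\bu\in H(\F_q)^\nu$ uniformly. Let $N_z$ count the $\F_q$-points of $Z_\bu\times_GV$ above $z\in Z(\F_q)$, and let $N=\sum_zN_z$. Then $N_z=O(1)$. With $\beta=|V(\F_q)|q^{-e}$, orthogonality gives
\[
N_z=\beta\sum_\chi\widehat V(\chi)\prod_{i=1}^\nu T_{g_{J_i}(z),\chi}(u_i).
\]
Suppose $D_{g_J(z)}\ne D_{g_J(z')}$ for some $J$, and expand $\E N_zN_{z'}$ using the independence of the $u_i$. By Lemma~\ref{lem:sums}, all but $O(1)$ of the $q^{2e}$ pairs $(\chi,\chi')$ contribute $O(\beta^2q^{-(4e+1)/2})$ each. Each exceptional pair other than $(1,1)$ contributes $O(\beta^2q^{-1/2})$, because $V$ is a target. So $\E N_zN_{z'}=O(\beta^2)$. If the divisors differ for every $J$, then $\E N_zN_{z'}=\beta^2(1+o(1))$. In the same way, $\E N_z=\beta(1+o(1))$ for every $z$.

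By~\eqref{eq:determines} and admissibility, the divisors agree for some $J$ only for a proportion $O(1/q)$ of the pairs $(z,z')$. For each $z$, they agree for all $J$ only for $O(1)$ points $z'$. Hence
\[
\E N=q^\rho(1+o(1)),\qquad \E N^2=q^{2\rho}(1+o(1))+O(q^\rho).
\]
For $\rho\ge0$, Cauchy--Schwarz gives $N>0$ for a positive proportion of $\bu$. Thus the general fibre is nonempty.

For $\rho\ge1$, Chebyshev's inequality gives $N\sim q^\rho$ for all but a vanishing proportion of $\bu$. Suppose the general fibre has dimension $d$ and $n$ components of that dimension. By Chebotarev, for suitable large $q$ they are all rational for a positive proportion of $\bu$, and then $N\sim nq^d$. So $d=\rho$ and $n=1$. Finally, the pairs with $I_J(z)=I_J(z')$ contribute only $O(q^{2\rho-1}+q^\rho)$ to $\E N^2$. Therefore $I_J$ is not constant on this component.
\end{proof}

The syndromes not used as parameters need not be general. To handle them, we prepare a bounded number of blocks of which at least one suits any given syndrome. Put
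\[
\Theta^\circ=\{g\in\Theta:g+H\not\subset\Theta\},
\]
a dense open subset of $\Theta$. Let $Z$ be a smooth admissible curve. Call $(\bu,s)\in H^\nu\times G$ \emph{good} if:
\begin{itemize}
\item $Z_\bu$ is geometrically irreducible, and its cover $h[x]=\gamma+s$, $x\in X_e$, has geometric group $S_e$;
\item inertia in this cover is generated by a transposition at some $P\in Z_\bu$ with $\gamma(P)+s\in\Theta^\circ$.
\end{itemize}

\begin{lemma}\label{lem:good}
For general $(\bu_0,\ldots,\bu_e)$, every $s\in G(k)$ forms a good pair with some $\bu_a$.
\end{lemma}

\begin{proof}
It suffices to show that, for each fixed $s$, the pair $(\bu,s)$ is good for general $\bu$. Indeed, the tuples $(\bu_0,\ldots,\bu_e,s)$ with no good pair then have codimension at least $e+1$, and forgetting $s$ lowers this by at most $e$.

The curve $Z_\bu$ is \'etale over $Z$. The first condition therefore follows from Lemma~\ref{lem:bertini}, with targets $G$ and $X_e$.

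Let $\mathcal Z$ be the total space of the curves $Z_\bu$. It is smooth, and its fibre over $z\in Z$ is $\prod_i\Gamma_{g_{J_i}(z)}$. On $\Gamma_g$ we have $\sum_jh'(x_j)\,dx_j=du\ne0$, so $dx_1$ is not identically zero, by symmetry. The map $\gamma:\mathcal Z\to G$ is smooth wherever $e$ of the locators $x_1^{(i)}$ are distinct and have nonzero differentials along the fibre. Using two disjoint sets of $e$ indices, we see that $\gamma$ is smooth outside codimension two.

By Lemma~\ref{lem:bertini} with $\rho=0$, some component of the divisor $\{\gamma+s\in\Theta^\circ\}$ dominates $H^\nu$. Since $\gamma$ is smooth at its generic point, inertia along it is generated by a transposition. The same holds on the geometric generic curve $Z_\bu$, and hence on the general one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We keep a subspace $U'\subset U$ and a list of locators covering it. Call the number of locators minus $e\dim U'$ the \emph{excess}. Start with $U'=0$ and the $c$ coordinate functions on $Z=Y$. The excess is $c=\dim Z$.

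\emph{Reducing the excess.} Suppose $\dim Z\ge2$. Take $s\in U\setminus U'$ and the target $X_{e-1}\to G$, $w\mapsto h[w]+s$. Make a general choice of $\bu$ from $U$, independent modulo $U'+\langle s\rangle$. Replace $Z$ by the component given by Lemma~\ref{lem:bertini}, which is defined over $F$ because it is unique. On it, $s=\gamma+h[w]$. We have covered $\nu+1$ new syndromes with $e\nu+e-1$ new locators, so the excess and the dimension both drop by one. After $c-1$ steps the excess is one, and $Z$ is an admissible curve of bounded degree. Remove its singular points.

\emph{Preparing the curve.} Make a general choice of $(\bu_0,\ldots,\bu_e)$ from $U$, independent modulo $U'$. Then the conclusion of Lemma~\ref{lem:good} holds. The fibre product of the $Z_{\bu_a}$ over $Z$ is geometrically irreducible, by Lemma~\ref{lem:bertini} for the concatenated block and the target $G$. Let $K$ be its function field. It is regular over $F$, and the excess is still one.

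\emph{Adding the remaining syndromes.} We enlarge $K$ in fewer than $t$ steps. It remains regular over $F$, finite separable over $F(Z)$, and unramified outside a set $\Sigma$ of $O(t)$ places of $k(Z)$.

Take $s^*\in U\setminus U'$. At least half of the elements $s\in s^*+(U\cap H)$ lie outside $U'$. There are $O(t)$ points $P$ above $\Sigma$ on the curves $Z_{\bu_a}$. For each of them, the condition $\gamma(P)+s\in\Theta^\circ$ confines $s$ to a proper closed subset of $s^*+H$ of bounded degree. By Lemma~\ref{lem:subgroup}, these conditions together exclude a proportion $O(1/t)$. Choose $s\notin U'$ satisfying none of them, and choose $a$ such that $(\bu_a,s)$ is good.

The cover $h[x]=\gamma+s$ of $Z_{\bu_a}$ now has a transposition as inertia at a point that is not above $\Sigma$. The Galois closure of $kK$ over $k(Z)$ is unramified there. Over that closure, the group of the cover is therefore a normal subgroup of $S_e$ containing a transposition. So adjoining $x_1,\ldots,x_e$ has degree $e!$ over both $K$ and $kK$, and the new field is regular over $F$. These $e$ locators cover $s$. The new ramification lies over the poles of $\gamma$ and the zeros of $\theta(\gamma+s)$, which add boundedly many places to $\Sigma$.

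We end with $U'=U$ and excess one. This contradicts the choice of the sequence.
\end{proof}

\section{The counting bound is not attained}\label{sec:lower}

A generic tuple of $t$ syndromes has finitely many representations by $et$ locators. By Chebotarev, it is enough to find one Galois element, in a prescribed coset, that moves all of them. We build it from inertia elements, each of which exchanges two representations and disturbs no other. In this section $e\ge2$, except where stated.

\subsection{Labels and the ramification divisor}
Put $E=\F_2^t$ and $N=et$. A tuple of $t$ syndromes is a point of $E\otimes G=\A^N$. It is covered by $N$ locators exactly when it is a value of
\[
\Phi_A(x)=\sum_{j=1}^Na_j\otimes h(x_j)
\]
for some list of \emph{labels} $A=(a_1,\ldots,a_N)\in E^N$. Let $M(x)$ be the square matrix with columns $a_j\otimes(1,x_j,\ldots,x_j^{e-1})$. The Jacobian matrix of $\Phi_A$ is obtained by squaring the entries of $M(x)$.

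Suppose $\Phi_A$ is dominant. Reducing modulo a subspace $V\subset E$ shows that $V$ contains at most $e\dim V$ labels. By Edmonds' matroid partition theorem~\cite{Edm}, a list with this property splits into $e$ bases of $E$. Placing the bases at $e$ distinct points gives $\det M\ne0$, so $\Phi_A$ is generically \'etale. Call $A$ \emph{stable} if, in addition, every subspace $0\ne V\ne E$ contains fewer than $e\dim V$ labels.

We identify a row vector of length $N$ with an additive map $f:a\mapsto f_a$ from $E$ to polynomials of degree less than $e$. Then $f$ is in the left kernel of $M(x)$ exactly when $f_{a_j}(x_j)=0$ for all $j$. Write $f^{(2)}$ for $f$ with squared coefficients, and $f_a^{\tp}$ for the coefficient of degree $e-1$ in $f_a$. Call $f$ \emph{generic} if $[f]$ is a generic point of $\mathbb P^{N-1}$ over $k$, and put
\[
\Rt(f)=\{(a,x):a\ne0,\ f_a(x)=0\}.
\]

\begin{lemma}\label{lem:roots}
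Let $f$ be generic. The Galois group of $\Rt(f)$ over $k([f])$ is $\prod_{a\ne0}S_{e-1}$. For every nonempty $S\subset\Rt(f)$,
\[
\sum_{(a,x)\in S}a\otimes h(x)\ne0,
\qquad
\sum_{(a,x)\in S}\frac{f_a^{\tp}}{f_a'(x)}\,a\otimes h'(x)\ne0.
\]
\end{lemma}

\begin{proof}
Each $f_a$ has group $S_{e-1}$, generated by inertia along its discriminant. These divisors are distinct for distinct $a$, which gives the first assertion.

Fix $(a,x)\in S$, and take a valuation above the hyperplane $f_a^{\tp}=0$ at which $x$ has a pole. All other roots of all $f_b$ are integral, with distinct residues for each $b$. At a root $x'$ of $f_b$, the factor $f_b^{\tp}/f_b'(x')$ is the inverse of the product of the differences between $x'$ and the other roots. So in either sum, the term of $(a,x)$ has a pole and no other term does.
\end{proof}

\begin{lemma}\label{lem:components}
Let $A$ be stable and $t\ge2$. At the generic point of each component of $\{\det M=0\}$, the left kernel of $M$ is spanned by a generic $f$. The components are the hyperplanes $x_i=x_j$ with $a_i=a_j$, and one more component $\mathcal R_A$. On $\mathcal R_A$, any $N-1$ coordinates are algebraically independent.
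\end{lemma}

\begin{proof}
Suppose $N-1$ coordinates of $x$ are algebraically independent. Their columns are linearly independent, so they determine a unique $[f]$. Let $V=\{a:f_a=0\}$. If $V\ne0$, stability gives at least $e\dim(E/V)$ of these coordinates a label outside $V$. They are algebraic over $k([f])$, whose transcendence degree is smaller than that. So $V=0$. All $N-1$ coordinates are then algebraic over $k([f])$, and $f$ is generic.

This applies to the generic point of any component. Either two pairs $(a_j,x_j)$ coincide there, giving one of the hyperplanes, or they are distinct elements of $\Rt(f)$. All choices of distinct elements are conjugate by Lemma~\ref{lem:roots}, so there is at most one further component. By stability, each label occurs at most $e-1$ times. Any $N-1$ independent coordinates can therefore be completed by an unused root, which proves the remaining assertions.
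\end{proof}

At a point where $M(x)$ has corank one, let $f$ and $\kappa$ span its left and right kernels, and write $f_j'=f_{a_j}'(x_j)$. There, $d(\det M)$ is a nonzero multiple of $\sum_j\kappa_jf_j'\,dx_j$, and the kernel of $d\Phi_A$ is spanned by $\kappa^2=(\kappa_j^2)_j$. Call $A$ \emph{transverse} if
\[
\sum_j\kappa_j^3f_j'\ne0
\]
at the generic point of $\mathcal R_A$. This says that the kernel of $d\Phi_A$ is not tangent to $\mathcal R_A$.

The substitution $x_j\mapsto1/(x_j+\beta)$ preserves the corank and the divisor $\mathcal R_A$. It replaces $f_a(z)$ by $z^{e-1}f_a(\beta+1/z)$ and $\kappa_j$ by $\kappa_j(x_j+\beta)^{e-1}$. Thus
\begin{equation}\label{eq:mobius}
\kappa_j^3f_j'\longmapsto\kappa_j^3f_j'\,(x_j+\beta)^{2e}.
\end{equation}

\subsection{Transversality}
We test transversality at a point chosen by a matroid argument. Given a partition of the indices into bases, let $a_v^*$ be the functional dual to $a_v$ in its own basis. Put $[u\to v]=a_v^*(a_u)\in\F_2$, and write $u\to v$ when this is one.

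\begin{lemma}\label{lem:cycle}
Let $A$ be stable, $t\ge2$, and $e\ge3$. Some partition into bases has distinct bases $B_0,B_1,B_2$ and indices $i\ne j$ in $B_0$, $b\in B_1$, $l\in B_2$ with
\[
i\to b\to j\to l\to i.
\]
\end{lemma}

\begin{proof}
Suppose that no partition has such a cycle. Call indices $u,v$ in different bases \emph{partners} if $u\to v\to u$. Every $u$ has a partner in every other basis $B$, since $1=\sum_{v\in B}[u\to v][v\to u]$.

Let $b\in B_1$ and $l\in B_2$ be partners of $j\in B_0$. In $[b\to l]=\sum_{i\in B_0}[b\to i][i\to l]$, the term $i=j$ is one, and any other nonzero term gives a forbidden cycle. So $b\to l$, and by symmetry $b,l$ are partners. If $b\in B_1$ had two partners $i,j\in B_0$, then a partner $l\in B_2$ of $b$ would be a partner of both, again giving a forbidden cycle. Partnership therefore divides the indices into $t$ classes, each meeting every basis once.

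Exchanging partners $j\in B_0$ and $l\in B_2$ gives another partition into bases. We claim that its classes are the same. In the new $B_0$, the functional of $l$ is $a_j^*$, and that of $i\ne j$ is $a_i^*+[l\to i]a_j^*$. Let $b$ lie in any third basis. If $b$ was a partner of $j$, it is now a partner of $l$. If it was a partner of $i\ne j$, the new value of $[b\to i]$ is $1+[l\to i][b\to j]$, which is one because there is no forbidden cycle. The same holds for $B_2$, proving the claim. Repeating such exchanges shows that every choice of one index from each class is a basis.

Number the classes by a fixed basis $a_1,\ldots,a_t$. Draw an arc from class $i$ to class $j\ne i$ if some member $u$ of class $i$ has $a_j^*(a_u)=1$. Suppose there is a directed cycle, and take a shortest one. Replace the $a_i$ along it by members realizing its arcs. The determinant of the result is that of the identity plus a cyclic permutation matrix, which is zero. This is impossible, so some class has no outgoing arc. Its $e$ labels are all equal, contradicting stability.
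\end{proof}

\begin{lemma}\label{lem:transverse}
For $e\ge3$ and $t\ge2$, every stable list is transverse.
\end{lemma}

\begin{proof}
Suppose not. The sum $\sum_j\kappa_j^3f_j'$ also vanishes on the hyperplanes of Lemma~\ref{lem:components}, where it has two equal nonzero terms. Hence
\begin{equation}\label{eq:vanish}
\sum_j\kappa_j^3f_j'=0\quad\text{at every point of corank one, over every extension of }k.
\end{equation}

Property~\eqref{eq:vanish} survives when we delete one basis of a partition and lower $e$ by one. To see this, take a corank-one point of the smaller list, with kernels $\hat f,\hat\kappa$, and place the deleted basis at an indeterminate $\zeta$. The corank is still one, and $f=(1+z/\zeta)\hat f$. On the old indices, $\kappa_j=\hat\kappa_j/(1+x_j/\zeta)$. On the restored basis, $\kappa_l=O(\zeta^{1-e})$ and $f_l'=O(\zeta^{e-3})$. Letting $\zeta\to\infty$ gives the identity for $\hat f,\hat\kappa$.

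We may thus assume~\eqref{eq:vanish} for $e=3$ and the three bases of Lemma~\ref{lem:cycle}. The polynomials $(z+\beta)^6$ span the squares of all cubics. So~\eqref{eq:mobius} gives $\sum_v\kappa_v^3f_v'\,\Pi(x_v)^2=0$ for every cubic $\Pi$.

Take distinct $c_0,c_1,c_2\in k$ and $\Pi=\prod_n(z+c_n)$. Put $c(v)=c_n$ for $v\in B_n$, and set $x_v=c(v)$ for $v$ outside $T=\{i,j,b,l\}$. The maps $f$ that vanish at these indices are
\[
f_a(z)=\Pi(z)\sum_{v\in T}\frac{\eta_v\,a_v^*(a)}{z+c(v)}.
\]
Suppose that $\Pi(x_u)\ne0$ for $u\in T$. Then $M(x)$ has the same corank as
\[
M_T=\left(\frac{[u\to v]}{x_u+c(v)}\right)_{u,v\in T}.
\]
When this corank is one, $\eta$ spans the right kernel of $M_T$, and $\mu_u=\kappa_u\Pi(x_u)$ spans its left kernel. Our identity becomes
\begin{equation}\label{eq:test}
\sum_{u,v\in T}\frac{\mu_u^3\,[u\to v]\,\eta_v}{(x_u+c(v))^2}=0.
\end{equation}

Let $\eta_i,\eta_j,\eta_l$ be indeterminates, and work with power series in $\eta_b=\epsilon$. Put
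\[
F_u(z)=\sum_{v\in\{i,j,l\}}\frac{[u\to v]\,\eta_v}{z+c(v)}.
\]
Row $u$ of $M_T\eta=0$ reads $F_u(x_u)=[u\to b]\,\epsilon/(x_u+c_1)$. The value $F_i(c_1)$ involves $\eta_i$ but not $\eta_j$, while $F_b(c_1)$ involves $\eta_j$. So these two values are nonzero and distinct. For $u=i,b$, take the solution
\[
x_u=c_1+\epsilon/F_u(c_1)+O(\epsilon^2).
\]
For $u=j,l$, the function $F_u$ has poles at $c_0$ and $c_2$ with independent residues. It therefore has a simple finite zero away from $c_0,c_1,c_2$, which lifts to a solution $x_u$.

Columns $i,j$ of $M_T$ are integral. Their minor in rows $j,l$ is a unit, because $[j\to i]=0$ and $[l\to i]=[j\to j]=1$. In any left kernel vector, $\mu_j,\mu_l$ are thus integral combinations of $\mu_i,\mu_b$. Column $b$ then shows that the left kernel is a line, spanned by an integral $\mu$ with $\mu_u=1/F_u(c_1)+O(\epsilon)$ for $u=i,b$. The left side of~\eqref{eq:test} is
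\[
\frac1\epsilon\left(\frac1{F_i(c_1)}+\frac1{F_b(c_1)}\right)+O(1)\ne0,
\]
a contradiction.
\end{proof}

\subsection{An isolated transposition}
Let $s$ be the generic point of $E\otimes G$. For $t\ge2$, let $\Omega_E$ consist of the unordered sets $\{(a_j,x_j)\}$ with $\Phi_A(x)=s$, where $A$ ranges over \emph{all} stable lists. For $t=1$, let $\Omega_E$ be the set of the $e$ locators of $s$.

\begin{proposition}\label{prop:swap}
Let $t\ge2$, and suppose that all stable lists in $E$ are transverse. For stable $A$, the closure $\Xi_A$ of $\Phi_A(\mathcal R_A)$ is a hypersurface, whose conormal at its generic point is $f^{(2)}$ for a generic $f$. Inertia along $\Xi_A$ acts on $\Omega_E$ through a single transposition, which exchanges two representations with labels $A$.
\end{proposition}

\begin{proof}
By transversality, $\Phi_A$ is generically an immersion on $\mathcal R_A$. So $\Xi_A$ is a hypersurface, $k(\mathcal R_A)$ is separable over $k(\Xi_A)$, and the conormal is the left kernel $f^{(2)}$ of the Jacobian.

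\emph{The ramification index is two.} Restrict an equation of $\Xi_A$ to the image of the transversal line $x+\tau\kappa^2$. Up to a nonzero factor, the result is
\[
\tau^2\sum_j\kappa_j^4(f_j')^2x_j+O(\tau^3).
\]
Suppose this sum vanishes on $\mathcal R_A$. Differentiating gives $\sum_j\kappa_j^4(f_j')^2dx_j=0$. The only relation among the $dx_j$ on $\mathcal R_A$ is $\sum_j\kappa_jf_j'\,dx_j=0$, and its coefficients are nonzero by Lemma~\ref{lem:components}. So $\kappa_j^3f_j'$ is independent of $j$. By~\eqref{eq:mobius}, so is $x_j^{2e}$, which is false.

Fix a valuation $v$ of $\overline{k(s)}$ above $\Xi_A$, and denote residues by bars. Then $\bar s$ is a generic point of $\Xi_A$, and its conormal determines $[f]$. There is a set $X\subset\Rt(f)$ of size $N$, with labels $A$, such that
\[
\bar s=\sum_{(a,x)\in X}a\otimes h(x).
\]
By Lemma~\ref{lem:roots}, no other subset of $\Rt(f)$ has this sum. Now let $\{(a_j',x_j')\}\in\Omega_E$ be arbitrary, with labels $A'$.

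\emph{No locator has a pole.} Suppose the set $P$ of indices with $v(x_j')<0$ is nonempty. The sum $\sum_{j\in P}a_j'\otimes h(x_j')$ is integral. Let $y$ be its residue, and let $Q\subset E\otimes G$ be the closure of $y$ over $k$. Since $v$ is nontrivial on $k(x_j':j\in P)$, we have $\dim Q\le|P|-1$. But
\[
\bar s=y+\sum_{j\notin P}a_j'\otimes h(\bar x_j')
\]
has transcendence degree $N-1$. So $\dim Q=|P|-1$, and the $\bar x_j'$ with $j\notin P$ are algebraically independent over $k(y)$. The resulting map $Q\times\A^{N-|P|}\to E\otimes G$ lands in $\Xi_A$. Differentiating it shows that $f^{(2)}$ annihilates the tangent space $T_yQ$, and that the pairs $(a_j',\bar x_j')$ with $j\notin P$ lie in $\Rt(f)$. There are fewer than $N$ such pairs. Their symmetric difference $S$ with $X$ is therefore nonempty, and
\begin{equation}\label{eq:limit}
y=\sum_{(a,x)\in S}a\otimes h(x).
\end{equation}

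Let $\tau$ be an indeterminate, and extend $v$ by the Gauss valuation. Let $\psi_\tau$ be the linear automorphism of $G$ that adds $\tau^2s_0$ to $s_{e-1}$. If $v(x)<0$, then the binomial theorem gives
\[
h(x+\tau^2x^{3-2e})=\psi_\tau h(x)+\text{terms of positive valuation}.
\]
So $\psi_\tau y$ is also the residue of a sum over $|P|$ locators with poles. Its closure over $k$ has dimension at most $|P|-1$ and contains $Q$. Hence $\psi_\tau$ preserves $Q$.

Consider the pairs $(y_1,[f_1])$ such that $y_1$ is a smooth point of $Q$ and $f_1^{(2)}$ annihilates $T_{y_1}Q$. They form an irreducible variety of dimension $N-1$. Since $f$ is generic, $(y,[f])$ is a generic point of it. Applying $\psi_\tau$ gives another generic point $(\psi_\tau y,[f+\tau f^{\tp}])$, where each $f_a^{\tp}$ is read as a constant polynomial. By~\eqref{eq:limit}, $\psi_\tau y$ is therefore the sum over a subset of $\Rt(f+\tau f^{\tp})$.

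These roots are power series $x+\tau f_a^{\tp}/f_a'(x)+\cdots$. Setting $\tau=0$ shows that the subset is the one deforming $S$. Since $\psi_\tau y$ has no term linear in $\tau$, we obtain
\[
\sum_{(a,x)\in S}\frac{f_a^{\tp}}{f_a'(x)}\,a\otimes h'(x)=0.
\]
This contradicts Lemma~\ref{lem:roots}.

\emph{Only two representations move.} All $x_j'$ are now integral. If the Jacobian of $\Phi_{A'}$ is invertible at $\bar x'$, then inertia fixes $x'$ by Hensel's lemma. Otherwise $\bar x'$, which has transcendence degree $N-1$, is a generic point of a component in Lemma~\ref{lem:components}. The hyperplanes have images of dimension at most $N-2$, so this component is $\mathcal R_{A'}$. Then $\Xi_{A'}=\Xi_A$, the conormals agree, and the pairs $(a_j',\bar x_j')$ form a subset of $\Rt(f)$ with sum $\bar s$. That subset is $X$. Since the ramification index is two and the residue extension is separable, exactly two representations reduce to $X$, and inertia exchanges them.
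\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a dense open $O\subset E\otimes G$ over $\F_2$ on which the $t$ syndromes are linearly independent, and over which every $\Phi_A$ is finite \'etale or has empty fibres. Let $\mathcal G$ be the group of a common Galois closure, and $\mathcal G_0$ its geometric subgroup. For each nonzero quotient $W$ of $E$, the image of $s$ is generic in $W\otimes G$. We take the closure large enough that $\mathcal G$ acts on every $\Omega_W$.

For each $\omega\in\Omega_W$, some $\iota\in\mathcal G_0$ acts on $\Omega_W$ as a transposition moving $\omega$. If $\dim W\ge2$, take an inertia element from Proposition~\ref{prop:swap}, which applies by Lemma~\ref{lem:transverse}. A conjugate of it moves $\omega$, since $\mathcal G_0$ is transitive on the representations with given labels. If $\dim W=1$, use Lemma~\ref{lem:theta}(b).

This $\iota$ acts trivially on $\Omega_{W'}$ for every other quotient with $\dim W'\le\dim W$. Indeed, some $a\in E$ vanishes in $W'$ but not in $W$. Every branch divisor of $\Omega_{W'}$ is invariant under translation by $a\otimes G$. The divisor defining $\iota$ is not, because its conormal does not annihilate $a\otimes G$.

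Start with any $\sigma$ in a given coset of $\mathcal G_0$, and treat the quotients $W$ in order of increasing dimension. If $\sigma$ fixes $\omega\in\Omega_W$, replace it by $\sigma\iota$. The new element fixes neither point moved by $\iota$, and agrees with $\sigma$ on the rest of $\Omega_W$ and on all sets already treated. After finitely many steps, $\sigma$ has no fixed point in any $\Omega_W$.

Suppose that $\sigma$ fixes a solution of $\Phi_A(x)=s$, for any list $A$. Let $V$ be maximal among the proper subspaces of $E$ that contain exactly $e\dim V$ labels; the zero subspace is one such. The labels outside $V$ form a stable list in $W=E/V$. Their locators give a fixed point of $\sigma$ in $\Omega_W$, a contradiction.

Every coset of $\mathcal G_0$ thus contains an element that fixes no solution for any $A$. By Chebotarev, for all large $m$ some point of $O(\F_{2^m})$ has such an element as its Frobenius. Its $t$ syndromes are not covered by $et$ locators in $\F_{2^m}$.
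\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:upper}, Lemma~\ref{lem:regular}, and Theorem~\ref{thm:lower}.
\end{proof}

\section{A consequence for double-error-correcting codes}\label{sec:two}

For $e=2$, the upper bound in~\eqref{eq:known} is already $2t+1$. \"Ozbudak and \"Ozt\"urk~\cite{OO} proved $R_3=7$ for even $m\ge8$, and left the values six and seven open for odd $m$. Part (a) below decides between them for large $m$. Part (b) extends their non-cube obstruction, in the form given in~\cite{XY}, to every order.

\begin{proposition}\label{prop:two}
\textup{(a)} For all sufficiently large $m$, $R_3(\bch(2,m))=7$.

\textup{(b)} For every $t$ there is $m_1$ such that $R_t(\bch(2,m))=2t+1$ for all sufficiently large multiples $m$ of $m_1$.
\end{proposition}

\begin{proof}
(a) The proof of Theorem~\ref{thm:lower} used $e\ge3$ only for transversality. For $e=2$, a stable list in dimension at least two has distinct labels. There is none in dimension two. In dimension three it consists of six of the seven nonzero vectors, which we may take to be the weight-two vectors $\{i,j\}$ of $\F_2^4$.

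Write a generic $f$ as $f_{ij}=(u_i+u_j)z+(v_i+v_j)$. Let $\alpha\ne0$ satisfy $\sum\alpha_i=\sum\alpha_iu_i=\sum\alpha_iv_i=0$. Then $\kappa_{ij}=\alpha_i\alpha_j(u_i+u_j)$, and
\[
\sum_{i<j}\kappa_{ij}^3f_{ij}'=\sum_i(\alpha_iu_i)^4\,r_i,
\qquad r_i=\alpha_i^{-1}\sum_{j\ne i}\alpha_j^3.
\]
Here $\alpha$ is generic subject to $\sum\alpha_i=0$, and $u$ is generic subject to $\sum\alpha_iu_i=0$. So the sum vanishes only if all $r_i$ are equal. But only $r_1$ has a pole along $\alpha_1=0$. The list is therefore transverse.

(b) Choose $\alpha\in k^t$ with entries linearly independent over $\F_2$. A cover of the syndromes $(0,\alpha_i)$ by $2t$ locators is a solution of $Ax=0$ and $A(x_j^3)_j=\alpha$, where $A$ is a binary $t\times2t$ matrix of rank $t$. The kernel of $A$ has dimension $t$, so for general $\alpha$ there are finitely many solutions in all. Choose an even $m_1$ such that $\F_{2^{m_1}}$ contains $\alpha$ and every solution. If $m_1\mid m$ and $\lambda\in\F_{2^m}$ is not a cube, the solutions for $\lambda\alpha$ are the vectors $\lambda^{1/3}x$. None of them is defined over $\F_{2^m}$.
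\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $e\ge3$, some tuples of $t$ syndromes of a long BCH code have no representation by $et$ columns, although the numbers of equations and unknowns agree. At large orders, one more column always suffices. The generalized covering radius is then $et+1$.

For each $e\ge3$, finitely many orders $3\le t<t_0(e)$ remain, and there the radius lies between $et+1$ and $et+e-1$. The formula cannot extend to all of them, since the Griesmer-type bound of~\cite{BZ,XYZ} gives $R_3\ge3e-1+\lceil e/2\rceil$, which exceeds $3e+1$ for $e\ge5$. We know of no such obstruction for $t\ge4$, and it is natural to ask whether $t_0(e)$ can be taken independent of $e$. For two errors and $t\ge4$, we have not determined the radius for every large $m$.

\end{document}
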